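\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hH}{\widehat{H}}
\newcommand{\ti}{\mathbf{i}}
\newcommand{\tj}{\mathbf{j}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Affine Hecke algebras and quiver Hecke algebras for type $B$:\\ a short proof of the isomorphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poulain d'Andecy and Walker proved that the cyclotomic quotients of affine Hecke algebras of type $B$ are isomorphic to cyclotomic quotients of graded algebras generalising those of Varagnolo and Vasserot. We give a short proof of this theorem in its full generality. A Cayley transform places the affine Hecke algebra inside a central localisation of the graded algebra, where the two sets of generators are related by a single formula. Neither completions nor formal power series are needed, and the result in type $A$ is not used.
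\end{abstract}

\section{Introduction}

Brundan and Kleshchev \cite{BK} and Rouquier \cite{Rou} related the affine Hecke algebras of type $A$ to the quiver Hecke algebras of \cite{KL,Rou}. In particular, the cyclotomic quotients of the former carry a $\Z$-grading. For type $B$, the appropriate graded algebras were found by Varagnolo and Vasserot \cite{VV}, under the assumption that $\pm1$ is not an eigenvalue of the commuting generators. Poulain d'Andecy and Walker \cite{PW} extended the definition so as to allow these eigenvalues, and proved the analogue of the Brundan--Kleshchev theorem. The purpose of this paper is to give a simpler proof of their result.

\paragraph{Statement of the main result.}
Let $K$ be a field of characteristic other than $2$, let $n\geq1$, and let $p,q\in K^\times$ satisfy $p^2\neq1$ and $q^2\neq1$. Choose $\bl=(\lambda_1,\dots,\lambda_l)\in(K^\times)^l$ such that the sets $I_{\lambda_a}=\lambda_aq^{2\Z}\cup\lambda_a^{-1}q^{2\Z}$ are pairwise disjoint, and call $S$ their union. Let $m:S\to\Z_{\geq0}$ have finite support. These data define a quotient $H(B_n)_{\bl,m}$ of the affine Hecke algebra $\hH(B_n)$. They also define, for each orbit $\beta$ of the Weyl group $W=W(B_n)$ in $S^n$, an algebra $V^\beta_{\bl}$ and a quotient $V^\beta_{\bl,m}$ of it. The definitions are recalled in Sections \ref{sec-V} and \ref{sec-H}.

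\begin{theorem}[{\cite[Theorem 1.1]{PW}}]\label{theo}
There is an isomorphism of $K$-algebras
\[H(B_n)_{\bl,m}\ \cong\ V^n_{\bl,m}:=\bigoplus_{\beta}V^\beta_{\bl,m}\ .\]
For each $\beta$, it restricts to an isomorphism $e_\beta H(B_n)_{\bl,m}\cong V^\beta_{\bl,m}$, where $e_\beta$ is the sum of the spectral idempotents of $(X_1,\dots,X_n)$ at the points of $\beta$.
\end{theorem}

\paragraph{Remarks on the proof.}
The proof in \cite{PW} first establishes a new family of isomorphisms in type $A$. It then introduces a third algebra by generators and relations, rescales the intertwining elements by power series subject to six conditions, and checks the relations of all three algebras.

A shorter route is known, which is to compare faithful polynomial representations. It goes back to Rouquier \cite[\S3.2]{Rou} and was developed by Webster \cite{Web}. Appel and Prze\'zdziecki \cite[Theorem 8.2.1]{AP}, generalising \cite{VV}, obtained in this way an isomorphism between completions in types $B$ and $C$; this is the closest result to ours. To reach Theorem \ref{theo} by that route one needs three things. The first is the faithful representation of $V^\beta_{\bl}$, which Poulain d'Andecy and Rostam \cite{PR} construct through an appendix of calculations. The second is the comparison of the completions. The third is the passage from completions to cyclotomic quotients.

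We keep the idea of comparing operators, and simplify each of these three steps.
\begin{enumerate}
\item Apart from the classical case of divided differences, the four-term braid relation of $V^\beta_{\bl}$ comes from one commutator identity, Formula (\ref{commutator}).
\item We use the Cayley transform $X=i\,\frac{1+y}{1-y}$. It turns $y\mapsto-y$ into $(i,X)\mapsto(i^{-1},X^{-1})$, as type $B$ requires, and it is \emph{birational}. So nothing has to be completed. The generators of the two algebras are matched by Formula (\ref{match}), which says only that two rational functions have the same zeros and poles near a point.
\item One elementary lemma (Lemma \ref{lem-U}) controls the eigenvalues in both cyclotomic quotients. The Chinese remainder theorem then yields the isomorphism and the decomposition over $\beta$ together.
\end{enumerate}
No statement of the papers just cited is used. Besides elementary algebra, we rely on three classical facts, each stated where it is needed: the braid relations for divided differences, the word property of Coxeter groups, and the Bernstein basis.

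Several ideas are borrowed. Localising an affine Hecke algebra over its centre, and comparing the coefficients of the reflections, is the method of Lusztig \cite{Lus}. Localised forms of the isomorphism are known in type $A$, where the change of variables is affine \cite{Rou,Mak}. For general root systems, see Denomme \cite{Den}, Kong and Li \cite{KoL}, and Li \cite{Li}. The algebras of \cite{KoL} are in general not graded, and \cite{Li} compares additive and multiplicative coordinates through the formal exponential. Writing $\psi_a$ as an intertwiner plus a correction, as we do, is also the starting point of the calculations in \cite{KoL}. Formula (\ref{commutator}) adapts a calculation made on the Hecke side in \cite[\S7]{PW}, and Lemma \ref{lem-U} is a sharpened form of the argument for \cite[Proposition 3.1]{PW}. The proof of Proposition \ref{prop-basis} is the usual one for quiver Hecke algebras \cite{KL,Rou}.

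\paragraph{Organisation of the paper.}
Sections \ref{sec-V} and \ref{sec-H} define $V^\beta_{\bl}$ and $\hH(B_n)$ and embed them in skew group algebras. Section \ref{sec-cyc} deals with eigenvalues in the cyclotomic quotients. Section \ref{sec-inter} constructs an algebra containing both $V^\beta_{\bl}$ and $\hH(B_n)$, and Theorem \ref{theo} is deduced in Section \ref{sec-proof}.

\section{The algebra $V^\beta_{\bl}$ and its cyclotomic quotients}\label{sec-V}

\subsection{Root datum}

Let $L=\bigoplus_{k=1}^n\Z\eps_k$, with roots $\pm2\eps_k$ and $\pm\eps_k\pm\eps_j$ ($k\neq j$). The simple roots are $\alpha_0=2\eps_1$ and $\alpha_b=\eps_{b+1}-\eps_b$ for $1\leq b<n$. The corresponding reflections $r_0,\dots,r_{n-1}$ generate the group $W$ of signed permutations, whose length function is written $\ell$. We fix a reduced expression for each $w\in W$. For any family $T_0,\dots,T_{n-1}$ in an algebra, $T_w$ denotes the product along this expression.

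The group $W$ acts on $S^n$: the element $r_0$ inverts the first entry and $r_b$ exchanges the entries $b$ and $b+1$. For $\ti\in S^n$ and $x=\sum x_k\eps_k$, put $\ti^x=\prod i_k^{x_k}$. Then $(w\ti)^{wx}=\ti^x$, and $r_a\ti=\ti$ if and only if $\ti^{\alpha_a}=1$. The group $W$ also acts on $K[y]=K[y_1,\dots,y_n]$ by signed permutations of the variables. To each root $\alpha$ we attach a linear form $y_\alpha$ and a scalar $q_\alpha$:
\[(y_\alpha,q_\alpha)=(\pm y_k,\,p)\ \text{ if }\alpha=\pm2\eps_k\,,\qquad (y_\alpha,q_\alpha)=(\pm y_k\pm y_j,\,q)\ \text{ if }\alpha=\pm\eps_k\pm\eps_j\,.\]
Thus ${}^wy_\alpha=y_{w\alpha}$ and $q_{w\alpha}=q_\alpha$. We abbreviate $q_a=q_{\alpha_a}$.

\paragraph{Skew group algebras.}
If $W$ acts on a commutative algebra $F$, then $F\rtimes W=\bigoplus_wFw$ is the algebra in which $wf={}^wf\,w$. The $W$-invariant elements of $F$ are central in it. Expanding products shows that
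\begin{equation}\label{triangular}
\text{if $T_a\in F^\times r_a+F$ for all $a$, then}\quad T_w\in F^\times w+\sum_{\ell(v)<\ell(w)}Fv\ .
\end{equation}
In that situation the $T_w$ are linearly independent over $F$.

\subsection{Definition}

A pair $(\ti,\alpha)$, with $\ti\in S^n$ and $\alpha$ a root, is given a type and a polynomial $Q_{\ti,\alpha}$ as follows:
\[
\begin{array}{c|ccccc}
\text{value of }\ti^\alpha & 1 & q_\alpha^2\neq q_\alpha^{-2} & q_\alpha^{-2}\neq q_\alpha^2 & q_\alpha^2=q_\alpha^{-2} & \text{any other}\\[0.2em] \hline
\text{type} & = & \rightarrow & \leftarrow & \leftrightarrow & \nleftrightarrow\\
Q_{\ti,\alpha}(z) & 0 & z & -z & -z^2 & 1
\end{array}
\]
Note that inverting $\ti^\alpha$ changes $Q_{\ti,\alpha}(z)$ into $Q_{\ti,\alpha}(-z)$.

Fix an orbit $\beta\subset S^n$. Let $P=\bigoplus_{\ti\in\beta}K[y]e(\ti)$ be the commutative algebra in which the $e(\ti)$ are orthogonal idempotents with sum $1$. We let $W$ act on $P$, with ${}^we(\ti)=e(w\ti)$.

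\begin{definition}\label{def-V}
The algebra $V^\beta_{\bl}$ is generated by the algebra $P$ and elements $\psi_0,\dots,\psi_{n-1}$, subject to the following relations for all $\ti\in\beta$:
\begin{align}
\psi_ae(\ti)&=e(r_a\ti)\psi_a\,,\label{R1}\\
(\psi_ay_k-{}^{r_a}y_k\,\psi_a)e(\ti)&=\delta_{\ti,r_a\ti}\,\frac{y_k-{}^{r_a}y_k}{y_{\alpha_a}}\,e(\ti)\,,\label{R2}\\
\psi_a^2e(\ti)&=Q_{\ti,\alpha_a}(y_{\alpha_a})e(\ti)\,,\label{R3}\\
\psi_a\psi_{a'}&=\psi_{a'}\psi_a\qquad\text{if }|a-a'|>1\,,\label{R4}\\
D_ae(\ti)&=E\,e(\ti)\qquad\text{for }0\leq a\leq n-2\,.\label{R5}
\end{align}
Here $D_0=(\psi_0\psi_1)^2-(\psi_1\psi_0)^2$ and $D_b=\psi_b\psi_{b+1}\psi_b-\psi_{b+1}\psi_b\psi_{b+1}$ for $b\geq1$. The element $E$ is read from the table below according to the type of the indicated pair, and $E=0$ in every situation not listed.
\begin{equation}\label{table}
\begin{array}{c|c|c|ccc}
 & \text{condition} & \text{pair} & \rightarrow & \leftarrow & \leftrightarrow\\ \hline
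D_b & i_b=i_{b+2} & (\ti,\alpha_b) & 1 & -1 & y_b-2y_{b+1}+y_{b+2}\\
D_0 & i_2^2=1 & (\ti,\alpha_1) & 2\psi_0 & -2\psi_0 & 4(\psi_0y_1-1)\\
D_0 & i_1i_2=1 & (\ti,\alpha_0) & -\psi_1 & \psi_1 & \psi_1(y_1-y_2)
\end{array}
\end{equation}
The cyclotomic quotient $V^\beta_{\bl,m}$ is the quotient by the two-sided ideal generated by
\[\kappa_V=\sum_{\ti\in\beta}y_1^{m(i_1)}e(\ti)\ .\]
\end{definition}

\begin{remark}
This is \cite[Definition 2.1]{PW} written in terms of roots. The type of $(\ti,\alpha_b)$ is the symbol placed there between $i_b$ and $i_{b+1}$, and the type of $(\ti,\alpha_0)$ is the symbol placed between $i_1^{-1}$ and $i_1$. In the second line of (\ref{table}) we automatically have $i_1^2\neq1$ for the types $\rightarrow$ and $\leftarrow$, and $i_1^2=1$ for the type $\leftrightarrow$. In the third line we automatically have $i_1\neq i_2$; for this line \cite{PW} writes the arrows between $i_1$ and $i_1^{-1}$, so that they appear reversed.

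The grading, which we shall not need, has $\deg e(\ti)=0$ and $\deg y_k=2$. The degree of $\psi_ae(\ti)$ is $-2$ if $r_a\ti=\ti$, and is the degree of $Q_{\ti,\alpha_a}$ otherwise.\hfill$\triangle$
\end{remark}

\subsection{Realisation in a skew group algebra}

Let $F=\bigoplus_{\ti\in\beta}K(y)e(\ti)$, which contains $P$. For each root $\alpha$, define $c_\alpha\in F^\times$ and $d_\alpha\in F$ by
\[
c_\alpha e(\ti)=\begin{cases}-y_\alpha^{-1}e(\ti)&\text{if }\ti^\alpha=1\,,\\ y_\alpha e(\ti)&\text{if }\ti^\alpha=q_\alpha^2\,,\\ e(\ti)&\text{otherwise,}\end{cases}
\qquad\qquad d_\alpha=\sum_{\ti\in\beta,\ \ti^\alpha=1}y_\alpha^{-1}e(\ti)\ .
\]
We have ${}^wc_\alpha=c_{w\alpha}$ and ${}^wd_\alpha=d_{w\alpha}$. In $F\rtimes W$, set
\begin{equation}\label{def-psi}
\tau_a=c_{\alpha_a}r_a\qquad\text{and}\qquad\psi_a=\tau_a+d_{\alpha_a}\ .
\end{equation}
The $\tau_a$ satisfy the braid relations. Indeed, their product along any reduced expression of $w$ is $(\prod c_\alpha)\,w$, where $\alpha$ runs over the positive roots with $w^{-1}\alpha$ negative.

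We also use the classical fact that the divided differences $\partial_a=y_{\alpha_a}^{-1}(1-r_a)\in K(y)\rtimes W$ satisfy the braid relations \cite{BGG,Dem}. These are identities with coefficients in $\Z[y][y_\alpha^{-1}]$, so they hold over $K$.

\begin{lemma}\label{lem-rel}
The elements $\psi_a$ defined by (\ref{def-psi}) satisfy Relations (\ref{R1})--(\ref{R5}).
\end{lemma}

\begin{proof}
$\bullet$ \textbf{Relations (\ref{R1})--(\ref{R4}).}
For every $f\in F$ we have
\[\psi_af-{}^{r_a}f\,\psi_a=d_{\alpha_a}(f-{}^{r_a}f)\ .\]
Taking $f=e(\ti)$ and $f=y_k$ gives (\ref{R1}) and (\ref{R2}). If $r_a\ti=\ti$ then $\psi_ae(\ti)=\partial_ae(\ti)$, and $\partial_a^2=y_{\alpha_a}^{-2}(1+r_a)(1-r_a)=0$. Otherwise $\psi_a^2e(\ti)=\tau_a^2e(\ti)=c_{\alpha_a}c_{-\alpha_a}e(\ti)$. This gives (\ref{R3}). If $|a-a'|>1$ then $r_a$ fixes $\alpha_{a'}$ and $r_{a'}$ fixes $\alpha_a$, which gives (\ref{R4}).

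If $r_a$ and $r_{a+1}$ both fix $\ti$, then (\ref{R5}) reads $D_ae(\ti)=0$ and is the braid relation for $\partial_a$ and $\partial_{a+1}$. We exclude this case from now on.

\medskip
$\bullet$ \textbf{Relation (\ref{R5}) for $D_b$, $b\geq1$.}
Put $\alpha=\alpha_b$, $\alpha'=\alpha_{b+1}$ and $\gamma=\alpha+\alpha'$, and expand $D_b$ into monomials in the $\tau$'s and $d$'s. Consider a monomial with at least two $d$'s. After moving them to the right, it ends with the $d$'s of two non-proportional roots among $\pm\alpha,\pm\alpha',\pm\gamma$. It therefore annihilates $e(\ti)$, since $i_b,i_{b+1},i_{b+2}$ are not all equal. The two monomials without $d$ cancel. So do those with a single $d$ at one end, because
\[d_\alpha\tau_{b+1}\tau_b=\tau_{b+1}\tau_bd_{\alpha'}\qquad\text{and}\qquad\tau_b\tau_{b+1}d_\alpha=d_{\alpha'}\tau_b\tau_{b+1}\ .\]
What remains is $D_be(\ti)=(\tau_b^2-\tau_{b+1}^2)d_\gamma e(\ti)$, which is $0$ unless $i_b=i_{b+2}$. In that case $\ti^{\alpha'}=\ti^{-\alpha}\neq1$, and with $Q=Q_{\ti,\alpha}$ we get
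\[D_be(\ti)=\frac{Q(y_{b+1}-y_b)-Q(y_{b+1}-y_{b+2})}{y_{b+2}-y_b}\,e(\ti)\ .\]
This is $0$ for $Q=1$, and is the first line of (\ref{table}) for $Q=z,\,-z,\,-z^2$.

\medskip
$\bullet$ \textbf{Relation (\ref{R5}) for $D_0$.}
Let $(a,a')=(0,1)$ if $i_1\neq i_2^{\pm1}$, and $(a,a')=(1,0)$ otherwise. In the second case $i_1^2\neq1$ and $i_2^2\neq1$, since $i_1=i_2=\pm1$ has been excluded. So in both cases $r_{a'}$ has no fixed point in the orbit of $\ti$ under $\langle r_0,r_1\rangle$. The sum of the $e(\tj)$ over this orbit commutes with $F$, $r_0$ and $r_1$, and we calculate after multiplying by it. Then $\psi_{a'}=\tau_{a'}$, so that
\[\psi_{a'}\psi_a\psi_{a'}=\tau_{a'}\tau_a\tau_{a'}+\psi_{a'}^2d_\gamma\,,\qquad\text{where }\gamma=r_{a'}(\alpha_a)\text{ is orthogonal to }\alpha_a\ .\]
The first term commutes with $\tau_a$ by the braid relation, and with $d_{\alpha_a}$ because $r_{a'}r_ar_{a'}$ fixes $\alpha_a$. Moreover $d_\gamma$ commutes with $\psi_a$ because $r_a$ fixes $\gamma$. Hence
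\begin{equation}\label{commutator}
[\psi_a\,,\psi_{a'}\psi_a\psi_{a'}]\,e(\ti)=[\psi_a\,,\psi_{a'}^2]\,d_\gamma\,e(\ti)\ .
\end{equation}
The left-hand side is $(-1)^aD_0e(\ti)$. It remains to evaluate the right-hand side, which is $0$ unless $\ti^\gamma=1$. When $\ti^\gamma=1$ we have $(r_a\ti)^{\alpha_{a'}}=\ti^{-\alpha_{a'}}$, and we write $Q=Q_{\ti,\alpha_{a'}}$.

If $a=0$, then $\gamma=2\eps_2$, and the third line of (\ref{table}) does not apply. For $i_2^2=1$ we obtain
\[D_0e(\ti)=\bigl(\psi_0\,Q(y_2-y_1)-Q(y_1-y_2)\,\psi_0\bigr)\,y_2^{-1}e(\ti)\ .\]
This is $0$ for $Q=1$. For $Q=\pm z$ we have $i_1^2\neq1$, and (\ref{R2}) gives $\pm2\psi_0e(\ti)$. For $Q=-z^2$ we have $i_1^2=1$. As $y_1^2$ and $y_2$ commute with $\psi_0$, we then get $2(\psi_0y_1-y_1\psi_0)e(\ti)=4(\psi_0y_1-1)e(\ti)$. This is the second line of (\ref{table}).

If $a=1$, then $\gamma=\eps_1+\eps_2$, and the second line of (\ref{table}) does not apply. For $i_1i_2=1$ we have $i_1\neq i_2$, and we obtain
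\[D_0e(\ti)=\psi_1\,\frac{Q(-y_2)-Q(y_1)}{y_1+y_2}\,e(\ti)\ .\]
This is $0$ for $Q=1$, and is the third line of (\ref{table}) for $Q=z,\,-z,\,-z^2$.
\end{proof}

\begin{proposition}\label{prop-basis}
The resulting morphism $V^\beta_{\bl}\to F\rtimes W$ is injective, and $V^\beta_{\bl}=\bigoplus_wP\psi_w$.
\end{proposition}

\begin{proof}
Let $V_{\leq k}\subset V^\beta_{\bl}$ be the left $P$-span of the words of length at most $k$ in the $\psi_a$. By (\ref{R1}) and (\ref{R2}), we have $\psi_af-{}^{r_a}f\,\psi_a\in V_{\leq0}$ for the generators $f$ of $P$, hence for all $f\in P$. So the $V_{\leq k}$ form an exhaustive algebra filtration. By (\ref{R3})--(\ref{R5}), modulo $V_{\leq k-1}$, a word of length $k$ is unchanged by braid moves, and vanishes if it has two equal adjacent letters.

The word property \cite[Theorem 3.3.1]{BB} states that braid moves connect any two reduced expressions of an element, and turn any non-reduced word into one with two equal adjacent letters. By induction on $k$, it follows that
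\begin{equation}\label{filtration}
V_{\leq k}=\sum_{\ell(w)\leq k}P\psi_w\ .
\end{equation}
Finally, the images of the $\psi_w$ are linearly independent over $F$, by (\ref{triangular}).
\end{proof}

From now on we regard $V^\beta_{\bl}$ as a subalgebra of $F\rtimes W$, and we write (\ref{def-psi}) as
\begin{equation}\label{psi}
\psi_a=\pi_a+c_{\alpha_a}(r_a-1)\,,\qquad\text{where }\pi_a=c_{\alpha_a}+d_{\alpha_a}\in P\ .
\end{equation}

\section{Affine Hecke algebra $\hH(B_n)$}\label{sec-H}

Let $A=K[X_1^{\pm1},\dots,X_n^{\pm1}]$ be the group algebra of $L$, with $X_k=X^{\eps_k}$, and let $K(X)$ be its field of fractions. The algebra $\hH(B_n)$ is generated by the algebra $A$ and elements $g_0,\dots,g_{n-1}$. The $g_a$ satisfy the braid relations of $W$, together with
\[(g_a-q_a)(g_a+q_a^{-1})=0\,,\qquad g_af-{}^{r_a}f\,g_a=(q_a-q_a^{-1})\,\frac{f-{}^{r_a}f}{1-X^{-\alpha_a}}\quad(f\in A)\ .\]
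The cyclotomic quotient $H(B_n)_{\bl,m}$ is the quotient by the two-sided ideal generated by
\[\kappa_H=\prod_{i\in S}(X_1-i)^{m(i)}\ .\]

The Bernstein basis theorem \cite[Proposition 3.7]{Lus} states that the $g_w$ form a basis of $\hH(B_n)$ as a left $A$-module. Consequently, the module induced from the character $g_a\mapsto q_a$ of the finite Hecke algebra is $A$ itself. By the last relation above, $g_a$ acts on it as
\begin{equation}\label{g}
g_a=q_a+C_a(r_a-1)\,,\qquad\text{where }C_a=q_a^{-1}\,\frac{X^{\alpha_a}-q_a^2}{X^{\alpha_a}-1}\ .
\end{equation}
By Dedekind's lemma on the independence of characters, an element of $K(X)\rtimes W$ is determined by its action on $A$. So (\ref{g}) defines a morphism $\hH(B_n)\to K(X)\rtimes W$, which is injective by (\ref{triangular}). We regard it as an inclusion.

\section{Eigenvalues in the cyclotomic quotients}\label{sec-cyc}

\begin{lemma}\label{lem-U}
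Let $x,x',U$ be elements of a $K$-algebra, and let $t\in K^\times$. Assume that
\[xx'=x'x\,,\qquad Ux=x'U\,,\qquad U^2=(x'-tx)(x-tx')\ .\]
If $h\in K[z]$ satisfies $h(x)=0$, then $h(x')\,h(t^{-1}x')\,h(tx')=0$.
\end{lemma}

\begin{proof}
We have $0=Uh(x)U=h(x')(x'-tx)(x-tx')$. In the commutative subalgebra generated by $x$ and $x'$, the factor $x'-tx$ divides $h(t^{-1}x')-h(x)=h(t^{-1}x')$. Likewise $x-tx'$ divides $h(tx')$.
\end{proof}

\begin{proposition}\label{prop-eig}
\begin{enumerate}
\item The elements $y_1,\dots,y_n$ are nilpotent in $V^\beta_{\bl,m}$.
\item There is a product $h\in K[z]$ of factors $z-s$, with $s\in S$, such that $h(X_k)=h(X_k^{-1})=0$ in $H(B_n)_{\bl,m}$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $1\leq b<n$. By (\ref{psi}) and (\ref{g}),
\[r_b=1+c_{\alpha_b}^{-1}(\psi_b-\pi_b)\quad\text{in }F\rtimes W\,,\qquad r_b=1+C_b^{-1}(g_b-q)\quad\text{in }K(X)\rtimes W\,.\]
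Now $y_{\alpha_b}c_{\alpha_b}^{-1}\in P$ and $(X_{b+1}-q^2X_b)C_b^{-1}=q(X_{b+1}-X_b)\in A$. Therefore
\[(y_{b+1}-y_b)\,r_b\in V^\beta_{\bl}\qquad\text{and}\qquad(X_{b+1}-q^2X_b)\,r_b\in\hH(B_n)\ .\]
These elements can serve as $U$ in Lemma \ref{lem-U}, for $(x,x',t)=(y_b,y_{b+1},1)$ and $(X_b,X_{b+1},q^2)$ respectively. The same then holds for their images in the cyclotomic quotients.

Since $y_1$ is nilpotent in $V^\beta_{\bl,m}$, item 1 follows by induction on $b$. Since $\kappa_H=0$ in $H(B_n)_{\bl,m}$ and $q^{\pm2}S=S$, induction also shows that each $X_k$ is annihilated by a product of factors $z-s$ with $s\in S$. The same is true of $X_k^{-1}$, because $S$ is stable under inversion. We take for $h$ the product of these $2n$ polynomials.
\end{proof}

By item 2, the image of $A$ in $H(B_n)_{\bl,m}$ is finite-dimensional and supported on $S^n$. For $\ti\in S^n$, let $e^H_{\ti}$ be its idempotent corresponding to the simultaneous generalised eigenvalue $\ti$ of $(X_1,\dots,X_n)$. The element appearing in Theorem \ref{theo} is $e_\beta=\sum_{\ti\in\beta}e^H_{\ti}$.

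\section{An intermediary algebra}\label{sec-inter}

Let $\cO_\beta=\bigoplus_{\ti\in\beta}K[y]_{(y)}e(\ti)\subset F$, where $K[y]_{(y)}$ is the local ring at the origin. Let $\Sigma$ be the set of $W$-invariant polynomials in $K[y]$ with non-zero constant term. Its elements are central and invertible in $F\rtimes W$. Any polynomial $f$ with $f(0)\neq0$ divides $\prod_w{}^wf\in\Sigma$, so $\cO_\beta=\Sigma^{-1}P$. We define
\[\cI_\beta:=\Sigma^{-1}V^\beta_{\bl}=\bigoplus_w\cO_\beta\,\psi_w\ \subset\ F\rtimes W\ .\]

\paragraph{The Cayley transform.}
Let $\ti\in\beta$, and let $A_{\ti}\subset K(X)$ be the local ring at $\ti$. As $2\neq0$ in $K$, the substitutions
\[X_k=i_k\,\frac{1+y_k}{1-y_k}\qquad\text{and}\qquad y_k=\frac{X_k-i_k}{X_k+i_k}\]
are inverse to each other. They identify $K(X)$ with $K(y)$ and $A_{\ti}$ with $K[y]_{(y)}$. We thus obtain a morphism
\begin{equation}\label{cayley}
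K(X)\to F\,,\qquad X_k\mapsto\sum_{\ti\in\beta}i_k\,\frac{1+y_k}{1-y_k}\,e(\ti)\,,
\end{equation}
and an identification of $A$-algebras
\begin{equation}\label{local}
\cO_\beta=\prod_{\ti\in\beta}A_{\ti}\ .
\end{equation}
The morphism (\ref{cayley}) commutes with permutations. It also commutes with $r_0$, since replacing $(i_1,y_1)$ by $(i_1^{-1},-y_1)$ inverts $i_1\frac{1+y_1}{1-y_1}$. So it extends to a morphism $K(X)\rtimes W\to F\rtimes W$. We keep the same names for the images of the elements of $\hH(B_n)$.

\begin{proposition}\label{prop-inter}
The image of $\hH(B_n)$ lies in $\cI_\beta$, and $\cI_\beta=\bigoplus_w\cO_\beta\,g_w$. Moreover, $\kappa_H\in\cO_\beta^\times\,\kappa_V$.
\end{proposition}

\begin{proof}
In the component of $F$ indexed by $\ti$, we have
\[\frac{X_1}{i_1}-1=\frac{2y_1}{1-y_1}\,,\qquad
\frac{X^{\alpha_0}}{\ti^{\alpha_0}}-1=\frac{4y_1}{(1-y_1)^2}\,,\qquad
\frac{X^{\alpha_b}}{\ti^{\alpha_b}}-1=\frac{2(y_{b+1}-y_b)}{(1+y_b)(1-y_{b+1})}\ .\]
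The first equality proves the claim on $\kappa_H$, as $X_1-i$ is a unit of $A_{\ti}$ for $i\neq i_1$. The other two show that $X^{\alpha_a}-t$ is a unit times $y_{\alpha_a}$ if $t=\ti^{\alpha_a}$. For any other $t\in K$, it is a unit.

Apply this with $t=1$ and $t=q_a^2$, which are distinct. Up to a unit, $C_a$ is then $y_{\alpha_a}^{-1}$ if $\ti^{\alpha_a}=1$, it is $y_{\alpha_a}$ if $\ti^{\alpha_a}=q_a^2$, and it is $1$ otherwise. In other words, $u_a:=C_a\,c_{\alpha_a}^{-1}$ belongs to $\cO_\beta^\times$. Comparing (\ref{g}) with (\ref{psi}), we find
\begin{equation}\label{match}
g_a=q_a+u_a(\psi_a-\pi_a)\ .
\end{equation}
Hence $g_a\in\cI_\beta$. Using the filtration (\ref{filtration}), localised at $\Sigma$, we deduce that
\[g_w\in\cO_\beta^\times\psi_w+\sum_{\ell(v)<\ell(w)}\cO_\beta\,\psi_v\ .\]
So the $g_w$ form a basis of $\cI_\beta$ over $\cO_\beta$.
\end{proof}

\section{Proof of the main result}\label{sec-proof}

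By Proposition \ref{prop-inter}, the elements $\kappa_H$ and $\kappa_V$ generate the same two-sided ideal $J_\beta$ of $\cI_\beta$. The isomorphism of Theorem \ref{theo} is obtained by combining the next two propositions.

\begin{proposition}\label{prop-iso1}
The inclusion $V^\beta_{\bl}\subset\cI_\beta$ induces an isomorphism $V^\beta_{\bl,m}\cong\cI_\beta/J_\beta$.
\end{proposition}

\begin{proof}
Central localisation commutes with quotients, so $\cI_\beta/J_\beta=\Sigma^{-1}V^\beta_{\bl,m}$. By Proposition \ref{prop-eig}, each element of $\Sigma$ is, in $V^\beta_{\bl,m}$, the sum of a non-zero scalar and a nilpotent element. It is therefore already invertible.
\end{proof}

\begin{proposition}\label{prop-iso2}
We have $\cI_\beta/J_\beta=0$ for all but finitely many $\beta$, and the morphisms $\hH(B_n)\to\cI_\beta$ induce an isomorphism $H(B_n)_{\bl,m}\cong\bigoplus_\beta\cI_\beta/J_\beta$.
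\end{proposition}

\begin{proof}
Take $h$ as in Proposition \ref{prop-eig}. Let $\fa$ be the ideal of $A$ generated by the non-leading coefficients of the polynomial
\[\prod_{k=1}^n\bigl(z-h(X_k)\bigr)\bigl(z-h(X_k^{-1})\bigr)\ \in A[z]\ .\]
These coefficients are $W$-invariant, hence central in $\hH(B_n)$ and in every $\cI_\beta$. They vanish in $H(B_n)_{\bl,m}$, so $\fa$ lies in the two-sided ideal of $\hH(B_n)$ generated by $\kappa_H$. In particular $\fa\,\cI_\beta\subset J_\beta$.

Setting $z=h(X_k)$ shows that $h(X_k)^{2n}\in\fa$. So $A/\fa$ is finite-dimensional, and its maximal ideals are points of $S^n$. By the Chinese remainder theorem it is the product of its localisations. Grouping these by orbits and using (\ref{local}), we get
\[A/\fa\ \cong\ \prod_{\ti\in S^n}A_{\ti}/\fa A_{\ti}\ =\ \prod_\beta\cO_\beta/\fa\,\cO_\beta\ ,\]
with finitely many non-zero factors. The $g_w$ form a basis both of $\hH(B_n)$ over $A$ and of $\cI_\beta$ over $\cO_\beta$. Therefore the morphism of algebras
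\[\hH(B_n)/\fa\,\hH(B_n)\ \longrightarrow\ \prod_\beta\cI_\beta/\fa\,\cI_\beta\]
is bijective, and again only finitely many factors are non-zero. Dividing both sides by the two-sided ideal generated by $\kappa_H$ gives the result.
\end{proof}

It remains to identify the summands. In $V^\beta_{\bl,m}$, the elements $(X_k-i_k)e(\ti)=2i_ky_k(1-y_k)^{-1}e(\ti)$ are nilpotent. So the $e(\ti)$ are the spectral idempotents of $(X_1,\dots,X_n)$ in $V^n_{\bl,m}$, and the isomorphism sends $e^H_{\ti}$ to $e(\ti)$. Thus $e_\beta$ is sent to the unit of $V^\beta_{\bl,m}$. It is therefore central, and $e_\beta H(B_n)_{\bl,m}\cong V^\beta_{\bl,m}$. This completes the proof of Theorem \ref{theo}.\qed

\begin{remark}
The isomorphism is given on generators by the rational formulas (\ref{cayley}) and (\ref{match}). It differs from the one in \cite{PW}, which is built on the coordinate $iX^{-1}-i^{-1}X$. In our notation that coordinate is $-4y/(1-y^2)$. This function has degree $2$, so its local inverse is a power series but not a rational function.\hfill$\triangle$
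\end{remark}

\end{document}
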